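# Extension and classification of dualities of spin chains with categorical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Schatz and Williamson determined when a duality of fusion spin chains extends to a quantum cellular automaton (QCA). We prove that every duality is a generalized translation in a unique Morita context. This yields their extension theorem for arbitrary unitary multitensor categories, with a formula for every extension. It also yields a complete classification of dualities, and of their extensions, up to finite-depth circuits without ancillas. For multi-fusion categories the invariant is an invertible bimodule category together with an element of its rational Grothendieck group, and we determine which values occur. For a compact connected Lie group, we show that all dualities of the symmetric algebra extend to QCA if and only if the centre of the group has cyclic character group.

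## 1. Introduction

A duality is a bounded-spread isomorphism between algebras of symmetric local operators. For fusion spin chains there are two standard invariants: a braided equivalence $\mathrm{DHR}(\alpha)$ of Drinfeld centres [J], and a positive number $\mathrm{Ind}(\alpha)$ [JL].

**Previous results.** Jones, Schatz and Williamson [JSW, Theorem 1.3] proved that the spatial implementations of a given duality $\alpha$ of fusion spin chains correspond to isomorphisms of Lagrangian algebras $\mathrm{DHR}(\alpha)(Z(\mathcal K))\cong Z(\mathcal N)$. Jones and Yang [JY] later described the completely positive duality operators extending a given duality. These results do not say which dualities exist, or when two dualities or two extensions differ by a circuit.

Classification up to circuits was known in special cases:

- ordinary spin chains [GNVW] and the Fibonacci chain [JL];
- finite abelian groups in the regular representation [MLC];
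- injectivity of $\mathrm{Ind}\times\mathrm{DHR}$ for any finite group in the regular representation [JSW, Corollary 1.4].

For other on-site group representations, further indices and partial classifications appear in [GSSC, Z]. Bunner and Jones [BJ] determined when two fusion spin chains become isomorphic after adding infinite-dimensional ancillas.

Three problems are left open in [JSW]: to classify dualities of general fusion spin chains, to classify edge-restricted QCA, and to find the image of $\mathrm{Ind}\times\mathrm{DHR}$ for a finite group. To my knowledge they have remained open.

**New results.** We strengthen the main theorem of [JSW] in two directions.

1. We remove the finiteness hypothesis and construct every extension explicitly (Theorems A and B). Continuous symmetries are now included (Corollary 4).
2. We classify all dualities, and all their extensions, up to circuits (Theorems C and D). This solves the three problems above (Theorem D and Corollaries 1 and 3). It also decides which extensions are themselves circuits, and computes the kernel of $\mathrm{Ind}\times\mathrm{DHR}$ (Corollaries 1 and 2).

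**Origins of the ideas.** Our normal form generalizes the Margolus partitions of [SW, GNVW] and the generalized translations of [JL]. The action of a category on a half-line comes from subfactor theory and is used in [J, HJJY]. Lemma 1 is an algebraic form of Ocneanu compactness. The invariant in Theorem D is modelled on shift equivalence and dimension groups in symbolic dynamics [Wi, K].

## 2. Definitions and main theorems

### Categories and chains

A *unitary multitensor category* is a rigid C\*-tensor category with finite direct sums, subobjects and finite-dimensional morphism spaces. It is semisimple, and its unit is a sum of distinct simple objects $1_i$. We always assume that it is nonzero and indecomposable, meaning $1_i\mathcal C1_j\ne0$ for all $i,j$. It is *multi-fusion* if it has finitely many simple objects, and *fusion* if moreover $1$ is simple.

All functors, module categories and equivalences are unitary. We write tensor products of objects by juxtaposition, and suppress associators and tensorators. In any $*$-category, $c\prec c'$ means that $c$ is an orthogonal summand of a finite direct sum of copies of $c'$.

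An object $X\in\mathcal C$ is a *generator* if every object $c$ satisfies $c\prec X^k$ for all large $k$. For multi-fusion categories this is the strong tensor generation of [JSW]. Another example is a faithful self-dual representation of a compact Lie group that contains the trivial representation.

The chain $A=A(\mathcal C,X)$ assigns $A_{x,y}=\operatorname{End}(X^{y-x})$ to the interval $(x,y]\subset\mathbb Z$. The inclusions are given by tensoring with identities, and $A$ is the algebraic union. Put
$$L_x^A=\bigcup_w A_{w,x},\qquad R_x^A=\bigcup_y A_{x,y}.$$
Throughout, $A=A(\mathcal C,X)$ and $B=A(\mathcal D,Y)$, where $X$ and $Y$ are generators.

A *duality* of spread at most $r\ge1$ is a $*$-isomorphism $\alpha:A\to B$ such that $\alpha(A_{x,y})\subset B_{x-r,y+r}$ for all $x<y$, and likewise for $\alpha^{-1}$. For fusion spin chains these are exactly the restrictions of the bounded-spread isomorphisms of [JSW, §2].

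A *layer* is conjugation by a family of local unitaries, called gates, supported on disjoint intervals of bounded length. A *circuit* is a finite composite of layers. Two dualities $\alpha,\beta$ are *equivalent* if $\beta\alpha^{-1}$ is a circuit. The conjugate of a layer by a duality is a circuit, because the images of the gates commute and can be sorted into finitely many layers.

### Contexts and walls

A *context* for $(\mathcal C,\mathcal D)$ is a unitary multitensor category with a decomposition of its unit into two summands,
$$\mathcal E=\begin{pmatrix}\mathcal C&\mathcal M\\ \overline{\mathcal M}&\mathcal D\end{pmatrix},$$
whose diagonal corners are identified with $\mathcal C$ and $\mathcal D$. Equivalences of contexts must respect these identifications. For multi-fusion categories, a context is the same as an invertible $\mathcal C$–$\mathcal D$ bimodule category $\mathcal M$. We use standard Morita theory as in [EGNO, ENO].

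A *wall* $\mathsf w$ in $\mathcal E$ consists of:

- *cuts*: strictly increasing integer sequences $(x_i)_{i\in\mathbb Z}$ and $(y_i)_{i\in\mathbb Z}$, with $x_{i+1}-x_i$ and $|y_i-x_i|$ bounded;
- *bricks*: objects $P_i\in\mathcal M$ and $Q_i\in\overline{\mathcal M}$;
- unitaries $u_i:P_iQ_i\to X^{x_{i+1}-x_i}$ and $v_i:Q_iP_{i+1}\to Y^{y_{i+1}-y_i}$.

Form the inductive limit of the endomorphism algebras of the finite segments of the word $\cdots P_0Q_0P_1Q_1\cdots$. The $u_i$ identify this limit with $A$, and the $v_i$ identify it with $B$. The composite is the *duality of the wall*. For $a\in A_{x_i,x_j}$ it is
$$\alpha(a)=v\,(1_{Q_{i-1}}\otimes u^*au\otimes1_{P_j})\,v^*\in B_{y_{i-1},y_j},\tag{1}$$
where $u=u_i\otimes\cdots\otimes u_{j-1}$ and $v=v_{i-1}\otimes\cdots\otimes v_{j-1}$. For example, Kramers–Wannier duality comes from a wall in which every brick is the non-invertible Ising object.

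Two walls with the same cuts are *isomorphic* if there are unitaries between their bricks that intertwine the $u_i$ and the $v_i$. Isomorphic walls have the same duality.

**Theorem A (normal form).** *Every duality $\alpha:A\to B$ determines a context $\mathcal E_\alpha$ with the following objects:*

- *$P_{x,y}\in\mathcal M_\alpha$, defined whenever $\alpha(L_x^A)\subset L_y^B$;*
- *$Q_{y,z}\in\overline{\mathcal M}_\alpha$, defined whenever $\alpha^{-1}(L_y^B)\subset L_z^A$.*

*For nonnegative exponents there are canonical unitaries*
$$\begin{aligned}X^kP_{x,y}Y^l&\cong P_{x-k,y+l},& P_{x,y}Q_{y,z}&\cong X^{z-x},\\ Y^kQ_{y,z}X^l&\cong Q_{y-k,z+l},& Q_{y,z}P_{z,w}&\cong Y^{w-y}.\end{aligned}\tag{2}$$

*(a) Take any cuts for which $P_i=P_{x_i,y_i}$ and $Q_i=Q_{y_i,x_{i+1}}$ are defined, for instance $x_i=2ni$ and $y_i=x_i+n$ with $n\ge r$. These bricks and the unitaries (2) form a wall with duality $\alpha$. We call it a canonical wall.*

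*(b) Every wall with duality $\alpha$ is carried by an equivalence of contexts to a wall isomorphic to the canonical wall with the same cuts.*

### Extensions

Let $F:\mathcal C\to\mathcal C'$ and $G:\mathcal D\to\mathcal D'$ be dominant tensor functors between unitary multitensor categories. They are faithful, by indecomposability, and they send generators to generators. So they give inclusions
$$A\subset A'=A(\mathcal C',FX),\qquad B\subset B'=A(\mathcal D',GY).$$
An *extension* of $\alpha$ is a duality $\tilde\alpha:A'\to B'$ that restricts to $\alpha$.

The main case is $\mathcal C'=\operatorname{End}(\mathcal K)$ and $\mathcal D'=\operatorname{End}(\mathcal N)$, where $\mathcal K$ and $\mathcal N$ are indecomposable left module categories with finitely many simple objects. Then $A'$ and $B'$ are the edge-restricted algebras of [JSW], and extensions are called *spatial implementations*.

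A *lift* of a context $\mathcal E$ is a context $\mathcal E'$ for $(\mathcal C',\mathcal D')$, together with a tensor functor $H:\mathcal E\to\mathcal E'$ whose restriction to the diagonal corners is identified with $F\oplus G$. Two lifts are *equivalent* if an equivalence of their target contexts intertwines the functors, up to a unitary monoidal isomorphism respecting these identifications. A lift sends a wall $\mathsf w$ to a wall $H\mathsf w$.

**Theorem B (extension).** *Let $\mathsf w$ be a canonical wall of $\alpha$. Sending a lift $(\mathcal E',H)$ of $\mathcal E_\alpha$ to the duality of $H\mathsf w$ is a bijection from equivalence classes of lifts to extensions of $\alpha$. The bijection does not depend on $\mathsf w$.*

*In particular, spatial implementations of $\alpha$ correspond bijectively to isomorphism classes of $\mathcal C$-module equivalences*
$$\Phi:\mathcal M_\alpha\boxtimes_{\mathcal D}\mathcal N\to\mathcal K.$$

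**Theorem C (complete invariant).** *Two dualities $\alpha,\beta:A\to B$ are equivalent if and only if there are an equivalence of contexts $T:\mathcal E_\alpha\to\mathcal E_\beta$ and an integer $n$ such that*
$$T(P^\alpha_{x,x+n})\cong P^\beta_{x,x+n}\quad\text{for all }x.\tag{3}$$
*Extensions $\tilde\alpha$ and $\tilde\beta$ differ by a circuit with gates in $B$ if and only if such a $T$ can be chosen that also identifies their lifts up to equivalence.*

### The multi-fusion case

Suppose that $\mathcal C$ and $\mathcal D$ are multi-fusion, and write $K_{\mathbb Q}=K_0\otimes\mathbb Q$. The unital subalgebra of $K_{\mathbb Q}(\mathcal C)$ generated by $[X]$ contains a unique idempotent $e_X$ such that $[X](1-e_X)$ is nilpotent and $\lambda=[X]e_X$ is invertible in the corner with unit $e_X$. All powers of $\lambda$ are taken in that corner, so $\lambda^0=e_X$. Define $e_Y$ and $\mu=[Y]e_Y$ in the same way. By (2), the element
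$$p_\alpha=\lambda^x\,[P_{x,y}]\,\mu^{-y}\in e_XK_{\mathbb Q}(\mathcal M_\alpha)e_Y$$
does not depend on $x$ and $y$.

Call $p\in e_XK_{\mathbb Q}(\mathcal M)e_Y$ *admissible* if there are $q\in e_YK_{\mathbb Q}(\overline{\mathcal M})e_X$ and $t\ge1$ such that
$$pq=e_X,\qquad qp=e_Y,\qquad\lambda^tp=p\mu^t,$$
and $p\mu^t$ and $q\lambda^t$ are classes of objects. These conditions then hold for every positive multiple of $t$. They involve only fusion rules.

**Theorem D (classification).** *Let $\mathcal C$ and $\mathcal D$ be multi-fusion.*

1. *The map $\alpha\mapsto(\mathcal M_\alpha,p_\alpha)$ is a bijection from equivalence classes of dualities $A\to B$ to equivalence classes of pairs $(\mathcal M,p)$, where $\mathcal M$ is an invertible bimodule category and $p$ is admissible.*
2. *Pairs $(\alpha,\tilde\alpha)$, modulo circuits with gates in $B$, correspond bijectively to equivalence classes of such pairs $(\mathcal M,p)$ equipped with a lift. For spatial implementations these are the triples $(\mathcal M,p,\Phi)$.*
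3. *The extension given by a lift $(\mathcal E',H)$, regarded as a duality $A'\to B'$, has context $\mathcal E'$ and invariant $H(p_\alpha)$.*
4. *For composable dualities, $\mathcal M_{\beta\alpha}\simeq\mathcal M_\alpha\boxtimes_{\mathcal D}\mathcal M_\beta$ and $p_{\beta\alpha}=p_\alpha p_\beta$.*
5. *Every duality is equivalent to the duality of a periodic wall. In particular, a duality $A\to B$ exists if and only if $X^n\cong PQ$ and $Y^n\cong QP$ for some $n\ge1$ and some $P\in\mathcal M$, $Q\in\overline{\mathcal M}$ in some context.*

## 3. Proof of Theorem A

### 3.1 Half-line categories

Let $\mathcal L_A$ be the $*$-category whose objects are pairs $(x,c)$ with $x\in\mathbb Z$ and $c\in\mathcal C$, and whose morphisms are
$$\operatorname{Hom}((x,c),(x',c'))=\varinjlim_{w\to-\infty}\mathcal C(X^{x-w}c,\,X^{x'-w}c').$$
The connecting maps $f\mapsto1_X\otimes f$ are injective, because $1\prec X^k$ for large $k$. Identity morphisms identify $(x,c)$ with $(w,X^{x-w}c)$ for $w\le x$. Hence $\mathcal L_A$ has orthogonal direct sums, and its projections split.

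The category $\mathcal C$ acts on the right by $(x,c)c'=(x,cc')$. Put $\Omega_x=\Omega_x^A=(x,1)$. Then $\operatorname{End}(\Omega_x)=L_x^A$ and $\Omega_xX^k=\Omega_{x+k}$. For every $c$ and $y$,
$$\Omega_xc\prec\Omega_y\quad\text{for all }x\ll0.\tag{4}$$

We write functors between these categories on the right, so $ST$ means first $S$ and then $T$. The symbol $\otimes$ denotes horizontal composition of natural transformations.

Let $\langle\Omega_x\rangle$ be the full subcategory of objects $\xi\prec\Omega_x$. It is the completion of one object under sums and summands, so it has the following property.

> **(E)** Every unital $*$-homomorphism $L_x^A\to\operatorname{End}(\xi)$, with $\xi\in\mathcal L_B$, extends to a $*$-functor $\langle\Omega_x\rangle\to\mathcal L_B$ sending $\Omega_x$ to $\xi$. Natural transformations between $*$-functors on $\langle\Omega_x\rangle$ correspond, by evaluation at $\Omega_x$, to intertwiners of the actions of $L_x^A$.

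A *germ* from $\mathcal L_A$ to $\mathcal L_B$ is a $*$-functor $S$, defined on some $\langle\Omega_x^A\rangle$, such that for every $y$ we have $\Omega^A_{x'}S\prec\Omega^B_y$ for all $x'\ll0$. We identify two such functors, or two natural transformations, if they agree on some $\langle\Omega^A_{x'}\rangle$.

By (4) and the defining condition, germs can be composed. They form a strict $*$-2-category with direct sums, in which projections split. By (4), right multiplication by an object of $\mathcal C$ is a germ. In the multi-fusion case $\langle\Omega_x\rangle=\mathcal L_A$, and germs are simply functors.

A dominant tensor functor $F:\mathcal C\to\mathcal C'$ gives a germ $J_F:\mathcal L_A\to\mathcal L_{A'}$, defined by $(x,c)\mapsto(x,Fc)$.

**Lemma 1.** *Let $c_1,c_2\in\mathcal C'$. Every natural transformation $J_Fc_1\to J_Fc_2$ on $\langle\Omega_x^A\rangle$ equals $1_{J_F}\otimes g$ for a unique $g:c_1\to c_2$. Hence the same holds for morphisms of germs.*

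*Proof.* The component at $\Omega_x$ is represented by some $f:Wc_1\to Wc_2$ with $W=F(X^k)$. Enlarge $k$ so that there is an isometry $1\to X^k$, and let $\iota:1\to W$ be its image under $F$. The morphism $a=\iota^*\otimes1_W\otimes\iota$ belongs to $F(\operatorname{End}(X^{2k}))$. So naturality gives
$$(1_W\otimes f)(a\otimes1_{c_1})=(a\otimes1_{c_2})(1_W\otimes f).$$
Precompose with $\iota\otimes1_{Wc_1}$ and postcompose with $1_W\otimes\iota^*\otimes1_{c_2}$. The right side becomes $f$. The left side becomes $1_W\otimes g$, where $g=(\iota^*\otimes1)f(\iota\otimes1)$. The same formula recovers $g$ from $1_W\otimes g$, which proves uniqueness. ∎

Taking $F=\mathrm{id}$, we regard $\mathcal C$ as a full tensor subcategory of the germs from $\mathcal L_A$ to itself. It is closed under summands. We treat $\mathcal D$ in the same way.

Now take $c_1=c_2=F(X)^{y-x}$ in Lemma 1 and use (E). This gives the first equality below, and reversing the tensor product gives the second:
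$$\{a\in A':[a,L_x^A]=0\}=R_x^{A'},\qquad\{a\in A':[a,R_x^A]=0\}=L_x^{A'}.\tag{5}$$

### 3.2 The context of a duality

Suppose that $\alpha(L_x^A)\subset L_y^B$. By (E), there is a functor $P_{x,y}$ on $\langle\Omega_x^A\rangle$ that sends $\Omega_x^A$ to $\Omega_y^B$ and acts on its endomorphisms by $\alpha$. Define $Q_{y,z}$ in the same way from $\alpha^{-1}$.

**Lemma 2.** *The functors $P_{x,y}$ and $Q_{y,z}$ are germs.*

*Proof.* By symmetry it suffices to treat $P_{x,y}$. Fix $y'$. Choose $l$ so large that $\Omega^B_{y-l}\prec\Omega^B_{y'}$ and there is an isometry $\iota:1\to Y^l$. Choose $h$ with $1_iX^h1_j\ne0$ for all $i,j$. Place the projection $\pi=\iota\iota^*$ in $B_{w,w+l}$, with $w$ so negative that $w+l\le y$ and $\alpha^{-1}(\pi)\in L^A_{x-h}$.

Let $\xi$ be the range of $\alpha^{-1}(\pi)$ in $\Omega_x^A$. Then $\xi P_{x,y}$ is the range of $\pi$ in $\Omega_y^B$. That range is $(w,Y^{y-w-l})=\Omega^B_{y-l}$.

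On the other hand, $\xi\cong(z,b)$ for some $z$, where $b=cX^h$ and $c\ne0$. Thus $b1_j\ne0$ for all $j$, and so $1\prec\bar bb\prec X^kb$ for all large $k$. It follows that $\Omega^A_{z-k}\prec\xi$. Therefore $\Omega^A_{z-k}P_{x,y}\prec\Omega^B_{y'}$ for all large $k$. ∎

In each formula in (2), both sides are defined on the same category $\langle\Omega\rangle$. They send $\Omega$ to the same object and act in the same way on $\operatorname{End}(\Omega)$. We define the *canonical unitary* to be the one whose component at $\Omega$ is the identity.

Let $\mathcal M_\alpha$ consist of the germs $M$ with $M\prec P_{x,y}$ for some $x,y$. Define $\overline{\mathcal M}_\alpha$ in the same way from the $Q_{y,z}$.

**Lemma 3.** *Under composition of germs, $\mathcal C$, $\mathcal D$, $\mathcal M_\alpha$ and $\overline{\mathcal M}_\alpha$ form a context $\mathcal E_\alpha$.*

*Proof.* By (2), each $M\in\mathcal M_\alpha$ satisfies $M\prec P_{x,y}$ for all $x\ll0\ll y$. Hence $\mathcal M_\alpha$ is closed under sums, summands, and the actions of $\mathcal C$ and $\mathcal D$. This statement and those below have symmetric versions for $\overline{\mathcal M}_\alpha$.

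Fix $P=P_{x,y}$. Choose $Q=Q_{y,z}$ and $P'=P_{z,w}$ with $z$ and $w$ large. Identify $PQ$ with $c=X^{z-x}$, and choose an isometry $\iota:1\to QP'\cong Y^{w-y}$.

*Semisimplicity.* The $*$-homomorphism $\operatorname{End}(P)\to\operatorname{End}(c)$ given by $f\mapsto f\otimes1_Q$ is injective, because
$$f=(1_P\otimes\iota^*)(f\otimes1_{QP'})(1_P\otimes\iota).$$
By Lemma 1 its target is a finite-dimensional C\*-algebra. So all endomorphism algebras in $\mathcal M_\alpha$ are finite-dimensional C\*-algebras. In particular, all idempotents split.

*Duals.* Let $\eta:1\to c\bar c$ and $\epsilon:\bar cc\to1$ be duality morphisms. Put $S=Q\bar c$, so that $\eta$ is a morphism $1\to PS$. Define
$$\epsilon'=\iota^*\,(1_Q\otimes\epsilon\otimes1_{P'})(1_{SP}\otimes\iota):SP\to1.$$
The interchange law gives
$$(1_P\otimes\epsilon')(\eta\otimes1_P)=(1_P\otimes\iota^*)\Big(\big[(1_c\otimes\epsilon)(\eta\otimes1_c)\big]\otimes1_{P'}\Big)(1_P\otimes\iota)=1_P.$$
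When one zigzag identity holds, the other zigzag is an idempotent on $S$, and its image is a dual of $P$ (Paré's lemma, [M, Exercise IV.1.4]). Taking adjoints shows that this dual is two-sided. Thus $\bar P\prec Q\bar c$.

Passing to sums and summands, every object of $\mathcal M_\alpha$ has a dual in $\overline{\mathcal M}_\alpha$, and conversely.

*Products.* Let $M\in\mathcal M_\alpha$ and $N\in\overline{\mathcal M}_\alpha$. Choose $P$ with $M\prec P$ and $\bar N\prec P$. Then
$$MN\prec P\bar P\prec PQ\bar c=c\bar c,$$
so $MN\in\mathcal C$. Symmetrically, $NM\in\mathcal D$.

Finally, $\mathcal E_\alpha$ is indecomposable because its diagonal corners are indecomposable and $P\ne0$. ∎

### 3.3 Proof of part (a)

Let $a\in A_{x_i,x_j}$. For a canonical wall, the right side of (1) is a natural transformation defined on $\langle\Omega^B_{y_{i-1}}\rangle$. By Lemma 1, the corresponding element of $B_{y_{i-1},y_j}$ is its component at $\Omega^B_{y_{i-1}}$.

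We compute that component. The functor $Q_{i-1}$ sends $\Omega^B_{y_{i-1}}$ to $\Omega^A_{x_i}$. All components of $u$ and $v$ that occur are identities. So the component of $u^*au$ at $\Omega^A_{x_i}$ is $a\in L^A_{x_j}$. The functor $P_j$ sends this to $\alpha(a)$, as required.

### 3.4 Proof of part (b)

Let $\mathsf w$ be a wall in a context $\mathcal E$, with duality $\alpha$. Formula (1) and its analogue for $\alpha^{-1}$ show that $P_{x_i,y_i}$ and $Q_{y_i,x_{i+1}}$ are defined.

Number the junctions in the word $\cdots P_0Q_0P_1\cdots$ so that $2i$ precedes $P_i$ and $2i+1$ precedes $Q_i$. Let $W_{s,t}$ be the segment between junctions $s$ and $t$. Define a category $\mathcal L_{\mathsf w}$ with objects $(t,E)$, where $E$ lies in the first row of $\mathcal E$ for even $t$ and in the second row for odd $t$. Its morphisms are
$$\operatorname{Hom}((t,E),(t',E'))=\varinjlim_{s\to-\infty}\mathcal E(W_{s,t}E,\,W_{s,t'}E').$$
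This is a right $\mathcal E$-module category.

The even junctions are cofinal. So the $u_i$ give an equivalence of $\mathcal C$-module categories $\mathcal L_A\simeq\mathcal L_{\mathsf w}1_{\mathcal C}$, with $(x_i,c)\mapsto(2i,c)$. In the same way, the odd junctions and the $v_i$ give $\mathcal L_B\simeq\mathcal L_{\mathsf w}1_{\mathcal D}$. Hence $\mathcal E$ acts on $\mathcal L_A\oplus\mathcal L_B$, extending the actions of its diagonal corners.

The identification $(2i,P_i)=(2i+1,1)$ is a unitary $\Omega^A_{x_i}P_i\to\Omega^B_{y_i}$. By (1), it intertwines $a\otimes1_{P_i}$ with $\alpha(a)$ for all $a\in L^A_{x_i}$. By (E), the object $P_i$ therefore acts as the germ $P_{x_i,y_i}$. Similarly, $Q_i$ acts as $Q_{y_i,x_{i+1}}$. Under these identifications, $u_i$ and $v_i$ have identity components at $\Omega^A_{x_i}$ and $\Omega^B_{y_i}$. So they are the canonical unitaries.

For $M\in\mathcal M$ and large $k$,
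$$M\prec MY^{y_0-y_{-k}}\cong(MQ_{-k}P_{-k+1}\cdots Q_{-1})\,P_0=cP_0,\qquad c\in\mathcal C.\tag{6}$$
Hence $M$ acts by a germ in $\mathcal M_\alpha$. The same argument applies to $\overline{\mathcal M}$. We obtain a tensor functor
$$T_{\mathsf w}:\mathcal E\to\mathcal E_\alpha$$
that is the identity on the diagonal corners and carries $\mathsf w$ to the canonical wall, up to isomorphism.

This functor is fully faithful, since $\operatorname{Hom}(M_1,M_2)\cong\operatorname{Hom}(1,M_2\bar M_1)$ is computed in a diagonal corner. It is essentially surjective, since every object of $\mathcal M_\alpha$ is $\prec X^kP_{x_0,y_0}Y^k$ for large $k$, and similarly for $\overline{\mathcal M}_\alpha$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

By (1), the duality of $H\mathsf w$ extends $\alpha$, and equivalent lifts give the same extension.

**Compatible functors.** Fix an extension $\tilde\alpha$. By (5), applied first to the identity functors and then to $F$ and $G$,
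$$\alpha(L_x^A)\subset L_y^B\ \Longrightarrow\ \alpha(R_x^A)\supset R_y^B\ \Longrightarrow\ \tilde\alpha(L_x^{A'})\subset L_y^{B'}.$$
The same holds for the inverses. So the objects $\tilde P_{x,y}$ and $\tilde Q_{y,z}$ of $\mathcal E_{\tilde\alpha}$ are defined whenever $P_{x,y}$ and $Q_{y,z}$ are.

Put $J=J_F\oplus J_G$. The functor $E'\mapsto JE'$, from $\mathcal E_{\tilde\alpha}$ to germs, is fully faithful. On the diagonal corners this is Lemma 1. For $M_1,M_2\in\mathcal M_{\tilde\alpha}$ it follows from
$$\operatorname{Hom}(J_FM_1,J_FM_2)\cong\operatorname{Hom}(J_F,J_FM_2\bar M_1)=\mathcal C'(1,M_2\bar M_1)\cong\operatorname{Hom}(M_1,M_2).$$
The remaining corner is symmetric.

Call a lift $H:\mathcal E_\alpha\to\mathcal E_{\tilde\alpha}$ *compatible* if there are unitaries $\theta_E:EJ\to JH(E)$ such that:

- $\theta_E$ is natural in $E$;
- $\theta_{E_1E_2}=(\theta_{E_1}\otimes1)(1\otimes\theta_{E_2})$, with the tensorator of $H$ suppressed;
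- on the diagonal corners, $\theta$ is given by the tensorators of $F$ and $G$.

Any two compatible lifts are equivalent. Indeed, by full faithfulness $\theta^{(2)}_E(\theta^{(1)}_E)^*=1_J\otimes\sigma_E$ for a unique unitary $\sigma_E$. The three conditions say that $\sigma$ is natural, monoidal, and the identity on the diagonal corners.

**Surjectivity.** Since $\tilde\alpha$ extends $\alpha$, property (E) gives unitaries
$$P_{x,y}J\cong J\tilde P_{x,y},\qquad Q_{y,z}J\cong J\tilde Q_{y,z},\tag{7}$$
with identity components at $\Omega_x^A$ and $\Omega_y^B$. By full faithfulness, the germs isomorphic to some $JE'$ are closed under sums and summands. So for each $E\in\mathcal E_\alpha$ we can choose an object $H(E)$ and a unitary $\theta_E:EJ\to JH(E)$, making the prescribed choice on the diagonal corners.

Using full faithfulness, define $H$ on morphisms by requiring $\theta$ to be natural. Define its tensorator by requiring $\theta$ to be multiplicative. The coherence axioms hold after composing with $J$, so they hold. Thus $H$ is a compatible lift.

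The unitaries (7) determine unitaries $H(P_i)\cong\tilde P_i$ and $H(Q_i)\cong\tilde Q_i$. These carry $H(u_i)$ to the canonical unitary $\tilde u_i$. To see this, put $n=x_{i+1}-x_i$ and compare the two composites
$$P_iQ_iJ\to X^nJ\to JF(X)^n,\qquad P_iQ_iJ\to J\tilde P_i\tilde Q_i\to JF(X)^n.$$
Both have identity component at $\Omega^A_{x_i}$, so they agree. The same argument applies to $v_i$.

So $H\mathsf w$ is isomorphic to a canonical wall of $\tilde\alpha$, and its duality is $\tilde\alpha$. The lift $H$ was constructed without reference to $\mathsf w$. Hence independence of $\mathsf w$ will follow once injectivity is proved.

**Injectivity.** Suppose that a lift $(\mathcal E',H)$ gives $\tilde\alpha$. Consider the functor
$$\mathcal L_{\mathsf w}\to\mathcal L_{H\mathsf w},\qquad(t,E)\mapsto(t,HE).$$
Under the equivalences of §3.4 it becomes $J$, because the unitaries of $H\mathsf w$ are the images of those of $\mathsf w$. The tensorator of $H$ gives unitaries
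$$T_{\mathsf w}(E)\,J\cong J\,T_{H\mathsf w}(HE).$$
They are natural, multiplicative, and as prescribed on the diagonal corners. Thus $T_{H\mathsf w}\circ H\circ T_{\mathsf w}^{-1}$ is compatible. Since $T_{\mathsf w}$ does not depend on $H$, any two lifts that give $\tilde\alpha$ are equivalent.

**Module categories.** Both $\operatorname{End}(\mathcal K)$ and $\operatorname{End}(\mathcal N)$ are Morita equivalent to $\mathrm{Hilb}$. So every context for them is equivalent to $\operatorname{End}(\mathcal K\oplus\mathcal N)$, by an equivalence that is unique up to isomorphism. A lift is therefore an action of $\mathcal E_\alpha$ on $\mathcal K\oplus\mathcal N$ extending the given actions.

Choose $M\in\mathcal M_\alpha$ with $1_{\mathcal C}\prec M\bar M$, for example a brick. Let $\Theta=\bar MM$, a Q-system in $\mathcal D$. Then $\mathcal C$ is the category of $\Theta$-bimodules in $\mathcal D$, and $\mathcal M_\alpha\boxtimes_{\mathcal D}\mathcal N$ is the category of $\Theta$-modules in $\mathcal N$. This description requires no finiteness.

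An $\mathcal E_\alpha$-module category whose $\mathcal D$-part is $\mathcal N$ is canonically $(\mathcal M_\alpha\boxtimes_{\mathcal D}\mathcal N)\oplus\mathcal N$, through $k\mapsto\bar Mk$ on its $\mathcal C$-part. So a lift amounts to a $\mathcal C$-module equivalence $\Phi$ from the first summand to $\mathcal K$. Equivalent lifts correspond to isomorphic $\Phi$. ∎

## 5. Proofs of Theorems C and D

### Proof of Theorem C

By (2), condition (3) persists when $n$ is increased. So for necessity it suffices to treat $\beta=\gamma\alpha$, where $\gamma$ is a single layer.

Choose cuts $y_i$ that split no gate of $\gamma$ and whose gaps are bounded and at least $2r$. Put $x_i=y_i-r$. In the canonical wall of $\alpha$, replace $v_i$ by $g_iv_i$, where $g_i$ is the product of the gates in $(y_i,y_{i+1}]$. The result is a wall $\mathsf w'$ with the same bricks and with duality $\gamma\alpha$.

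Theorem A(b) gives an equivalence $T:\mathcal E_\alpha\to\mathcal E_\beta$ with $T(P^\alpha_{x_i,y_i})\cong P^\beta_{x_i,y_i}$ for all $i$. For large $n$, every interval $[x,x+n]$ contains some $[x_i,y_i]$. So (2) implies (3).

If $H$ is the lift of $\tilde\alpha$, then $H\mathsf w'$ has duality $\gamma\tilde\alpha$. By Theorem B, the lift of $\gamma\tilde\alpha$ is $H\circ T^{-1}$. This proves necessity in both statements.

Conversely, assume (3), with $n$ at least both spreads, and identify the two contexts by $T$. Bracket the product $Q^\alpha_{x-n,x}\,P_{x,x+n}\,Q^\beta_{x+n,x+2n}$ in its two ways. By (2), this gives
$$Q^\alpha_{x-n,x+2n}\cong Q^\beta_{x-n,x+2n}\quad\text{for all }x.$$
So the canonical walls of $\alpha$ and $\beta$ with cuts $x_i=6ni$ and $y_i=x_i+3n$ have isomorphic bricks. Identify the bricks by unitaries, and call the two sets of wall unitaries $(u_i,v_i)$ and $(u_i',v_i')$.

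Let $\gamma_1$ be the layer on $A$ with gates $u_iu_i'^*$, and let $\gamma_2$ be the layer on $B$ with gates $v_i'v_i^*$. By (1), $\beta=\gamma_2\alpha\gamma_1$. Hence $\beta\alpha^{-1}$ is a circuit.

If the lifts also agree, apply the common lift to both walls. This gives $\tilde\beta=\gamma_2\tilde\alpha\gamma_1$, with the same gates. The circuit $\tilde\alpha\gamma_1\tilde\alpha^{-1}$ has gates $\alpha(u_iu_i'^*)$, which lie in $B$. ∎

### Proof of Theorem D

Choose $s$ such that $[X]^k=\lambda^k$ and $[Y]^k=\mu^k$ for all $k\ge s$. Put $q_\alpha=\mu^y[Q_{y,z}]\lambda^{-z}$. For $n\ge r+2s$ we have $P_{x,x+n}\cong X^sP_{x+s,x+n-s}Y^s$, and similarly for $Q$. Therefore
$$[P_{x,x+n}]=\lambda^{-x}p_\alpha\mu^{x+n},\qquad[Q_{y,y+n}]=\mu^{-y}q_\alpha\lambda^{y+n}.\tag{8}$$
Objects of a semisimple category are determined by their classes. So an equivalence $T$ satisfies (3) for some $n$ if and only if $T(p_\alpha)=p_\beta$. By Theorem C, the invariants in parts 1 and 2 are well defined on equivalence classes and separate them.

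*The element $p_\alpha$ is admissible.* Equations (2) and (8) give $p_\alpha q_\alpha=e_X$ and $q_\alpha p_\alpha=e_Y$. By (8), $p_\alpha\mu^n$ and $q_\alpha\lambda^n$ are classes of objects for all large $n$.

It remains to prove periodicity. By (6), $\mathcal M_\alpha$ has finitely many simple objects. Fix $n\ge r+2s$. Right multiplication by $Q_{x+n,x+2n}$ kills no nonzero object of $\mathcal M_\alpha$, since multiplying further by $P_{x+2n,x+3n}$ gives multiplication by $Y^{2n}$. Also
$$P_{x,x+n}Q_{x+n,x+2n}\cong X^{2n}.$$
So the length of $P_{x,x+n}$ is at most the length of $X^{2n}$. Hence only finitely many classes $[P_{x,x+n}]$ occur as $x$ varies.

By (8), the orbit of $p_\alpha$ under the invertible map $p\mapsto\lambda^{-1}p\mu$ is finite. Thus $\lambda^tp_\alpha=p_\alpha\mu^t$ for some $t\ge1$. A large multiple of $t$ satisfies all the conditions of admissibility.

*Every admissible element occurs.* Let $p,q,t$ be as in the definition, with $t\ge s$. Choose objects with $[P]=p\mu^t=\lambda^tp$ and $[Q]=q\lambda^t$. Then
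$$[PQ]=\lambda^tpq\lambda^t=[X^{2t}],\qquad[QP]=q\lambda^tp\mu^t=[Y^{2t}].$$
Choose unitaries $u:PQ\to X^{2t}$ and $v:QP\to Y^{2t}$. They form a periodic wall with cuts $x_i=2ti$ and $y_i=x_i+t$.

By Theorem A(b), the invariant of a duality can be computed from any of its walls, as $\lambda^{x_0}[P_0]\mu^{-y_0}$. For this wall it equals $p$. This proves parts 1 and 5. Together with Theorem B it proves part 2.

Part 3 follows by computing the invariant from the wall $H\mathsf w$. Here we use that $F$ sends $e_X$ to $e_{FX}$, by uniqueness of the idempotent, and similarly for $G$.

*Composition.* By (E), $P^\alpha_{x,y}P^\beta_{y,z}\cong P^{\beta\alpha}_{x,z}$. Fix $x,y,z$ with $y-x$ and $z-y$ large. By (6) and its mirror image, each object of $\mathcal M_\alpha$ is $\prec cP^\alpha_{x,y}$ for some $c$, and each object of $\mathcal M_\beta$ is $\prec P^\beta_{y,z}c'$ for some $c'$. Hence $\mathcal M_\alpha\mathcal M_\beta\subset\mathcal M_{\beta\alpha}$.

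Moreover $\overline{\mathcal M}_\alpha=\mathcal M_{\alpha^{-1}}$ and $\mathcal M_{\mathrm{id}_A}=\mathcal C$. So the germs attached to $\alpha$, $\beta$, $\beta\alpha$ and their inverses form the off-diagonal corners of an indecomposable $3\times3$ multi-fusion category. Its tensor product induces $\mathcal M_\alpha\boxtimes_{\mathcal D}\mathcal M_\beta\simeq\mathcal M_{\beta\alpha}$. Equation (8) then gives $p_{\beta\alpha}=p_\alpha p_\beta$. ∎

## 6. Consequences

### 6.1 Edge-restricted QCA

An edge-restricted algebra is a chain $A(\mathrm{Mat}_k(\mathrm{Hilb}),X)$, where $S=[X]$ is a primitive nonnegative integer $k\times k$ matrix. Its dimension group [K] is
$$\Delta_S=\{v\in\mathbb Q^ke_X:\ vS^n\in\mathbb Z^k\text{ for large }n\}.$$
The positive cone consists of those $v$ with $vS^n\ge0$ for large $n$.

**Corollary 1.** *The group of QCA of this algebra, modulo circuits, is isomorphic to the group of order automorphisms of $\Delta_S$ that commute with some positive power of $S$.*

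*For a multi-fusion chain with $A=B$ and $\mathcal K=\mathcal N$, the spatial implementation of $\alpha$ given by $\Phi$ is a circuit on $A'$ if and only if the operator $\Phi(p_\alpha\boxtimes-)$ on $K_{\mathbb Q}(\mathcal K)$ equals the action of $e_X$.*

*Proof.* For an edge-restricted algebra there is only one context. Each $1_i\mathcal M1_j$ has exactly one simple object, so autoequivalences of the context act trivially on $K_0$. By Theorem D, the group in question is isomorphic to the group of admissible matrices.

These are the matrices $p$ that are invertible in the corner of $e_X$, commute with a power of $S$, and have $pS^n$ and $p^{-1}S^n$ nonnegative and integral for large $n$. Such a matrix acts on $\Delta_S$ as an order automorphism.

Conversely, an order automorphism extends linearly to $\mathbb Q^ke_X$, so it is given by an invertible matrix $p$ in that corner. The rows of $e_X$ lie in the positive cone. Applying $p^{\pm1}$ to them gives the positivity and integrality conditions.

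The second statement follows from Theorem D(3), since the identity of $A'$ has invariant $e_{FX}$. ∎

### 6.2 The invariants Ind and DHR

Now let $\mathcal C$ and $\mathcal D$ be fusion categories. When we refer to $\mathrm{Ind}$ or $\mathrm{DHR}$, we take the generators to be self-dual and different from $1$, as in [J, JL].

Invertible bimodule categories correspond bijectively to braided equivalences of centres, through $Z(\mathcal C)\simeq Z(\mathcal E)\simeq Z(\mathcal D)$ [ENO]. Requiring unitarity changes neither set of equivalence classes [R, GYZ]. Let $d$ be the Frobenius–Perron dimension, extended to a context by $d(M)=d(M\bar M)^{1/2}$. It is additive on each corner and multiplicative on composable objects.

Put $\rho_{\mathcal C}=\sum d(c)[c]$ and $\rho_{\mathcal M}=\sum d(M)[M]$, with sums over simple objects. Frobenius reciprocity gives the first formula below, and taking dimensions gives the second:
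$$\rho_{\mathcal C}[M]=d(M)\rho_{\mathcal M}=[M]\rho_{\mathcal D},\qquad d(\rho_{\mathcal C})=d(\rho_{\mathcal M})=d(\rho_{\mathcal D}).\tag{9}$$

**Proposition.** *The equivalence $\mathrm{DHR}(\alpha)$ is the one determined by $\mathcal M_\alpha$. If $A=B$, then $\mathrm{Ind}(\alpha)=d(p_\alpha)^{-1}$.*

*Proof.* In [J], the DHR bimodule of $z\in Z(\mathcal C)$ is the completion of $\varinjlim\mathcal C(X^{y-x},X^{y-x}z)$. The connecting maps use the half-braiding. The module structures, inner product and tensorator are given by composition.

Let $z=z_{\mathcal C}\oplus z_{\mathcal D}\in Z(\mathcal E_\alpha)$. Apply the same construction to the segments of a wall, obtaining $\varinjlim\mathcal E_\alpha(W_{s,t},W_{s,t}z)$. Restricting to even junctions identifies this with the bimodule of $z_{\mathcal C}$. Restricting to odd junctions identifies it with the bimodule of $z_{\mathcal D}$. The resulting isomorphism intertwines the two bimodule structures through $\alpha$, and it is natural and monoidal in $z$. This proves the first statement.

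By definition [JL],
$$\mathrm{Ind}(\alpha)^2=[\alpha(L_x^A):L_y^A]\,/\,[L_x^A:L_y^A],$$
where the brackets are Jones indices of the tracial completions. Both $\mathrm{Ind}(\alpha)$ and $d(p_\alpha)$ are circuit invariants. So we may assume that $\alpha$ comes from the periodic wall constructed in §5.

Take $y=y_0=t$ and $x=x_1=2t$. The inclusion in the numerator is the limit of $\operatorname{End}(W)\subset\operatorname{End}(WQ)$ with $W=(QP)^k$. Wenzl's formula [We, Theorem 1.5] gives its index as the ratio of the squared norms of the two trace vectors. These vectors have entries $d(c)/d(W)$ and $d(M)/d(WQ)$, so by (9) the index is $d(Q)^2$, as in [JL, §4]. In the same way, the denominator is $d(X)^{2t}$. Hence $\mathrm{Ind}(\alpha)=d(q_\alpha)=d(p_\alpha)^{-1}$. ∎

Through the usual correspondence between module categories and Lagrangian algebras, the Proposition shows that [JSW, Theorem 1.3] is the fusion case of the last statement of Theorem B.

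Let $\mathcal Q(\mathcal C,X)$ be the group of dualities of $A$ modulo circuits, with products written in diagrammatic order. Define a ring with unit $e_X$ by
$$\Lambda=\{p\in e_XK_{\mathbb Q}(\mathcal C)e_X:\ \lambda^tp=p\lambda^t\in K_0(\mathcal C)\text{ for some }t\ge1\}.$$
Let $\Lambda^\times_+$ be its group of units of positive dimension. If $[X]$ is central in the fusion ring, then $\Lambda$ is the localization $K_0(\mathcal C)[X^{-1}]$.

**Corollary 2.** *There is an exact sequence*
$$\operatorname{Inv}Z(\mathcal C)\longrightarrow\Lambda^\times_+\longrightarrow\mathcal Q(\mathcal C,X)\longrightarrow\operatorname{BrPic}(\mathcal C),$$
*where the first map is $z\mapsto[z]e_X$. The kernel of $\mathrm{Ind}\times\mathrm{DHR}$ on $\mathcal Q(\mathcal C,X)$ is the quotient of $\{p\in\Lambda^\times:d(p)=1\}$ by the image of $\operatorname{Inv}Z(\mathcal C)$.*

*Proof.* The autoequivalences of the trivial bimodule category are the multiplications by invertible central objects. By Theorem D and the Proposition, it remains to show that the admissible elements of the trivial context are exactly those of $\Lambda_+^\times$.

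Admissible elements lie in $\Lambda^\times_+$ by definition. Conversely, right multiplication by $[X]$ on $K_0(\mathcal C)$ is a primitive matrix. So the Perron–Frobenius theorem gives
$$p[X]^k/d(X)^k\longrightarrow d(p)\,\rho_{\mathcal C}/d(\rho_{\mathcal C}).$$
For $p\in\Lambda^\times_+$ and large $k$, the integral elements $p^{\pm1}\lambda^k$ therefore have positive coefficients. Hence $p$ is admissible. ∎

For the Fibonacci chain, $\Lambda^\times_+$ consists of the powers of the golden ratio, in agreement with [JL].

The kernel of $\mathrm{Ind}\times\mathrm{DHR}$ can be large. Let $\mathcal C$ be the category of $S_3$-graded Hilbert spaces, and let $[X]=6+\rho$, where $\rho=\sum_{g\in S_3}g$. Then $[X]$ is central, and
$$[X]^2=6(6+3\rho),\qquad[X](12-\rho)=72.$$
Hence $\Lambda=\mathbb Z[\tfrac16][S_3]\cong\mathbb Z[\tfrac16]\times\mathbb Z[\tfrac16]\times M_2(\mathbb Z[\tfrac16])$, with $d$ the first coordinate. Since $S_3$ has trivial centre, $\operatorname{Inv}Z(\mathcal C)$ has trivial image. The kernel is therefore
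$$\mathbb Z[\tfrac16]^\times\times GL_2(\mathbb Z[\tfrac16]),$$
which contains nonabelian free groups.

### 6.3 The regular representation

Let $\mathcal C$ be an integral fusion category of global dimension $D>1$, and let $[X]=\rho_{\mathcal C}$. This includes the regular representation of any nontrivial finite group.

Let $\mathcal M\in\operatorname{BrPic}(\mathcal C)$. The products $d(M_1)d(M_2)=d(M_1\bar M_2)$ are integers. So there is a unique squarefree integer $\nu=\nu(\mathcal M)$ such that $d(M)\in\sqrt\nu\,\mathbb Z$ for all $M\in\mathcal M$. By (9), $\nu$ divides $D$.

**Corollary 3.** *The map $\mathrm{Ind}\times\mathrm{DHR}$ is injective on $\mathcal Q(\mathcal C,X)$, and its image is*
$$\big\{(\tau,\mathcal M):\ \mathcal M\in\operatorname{BrPic}(\mathcal C),\ \ \tau\in\sqrt{\nu(\mathcal M)}\cdot\mathbb Z[\tfrac1D]^\times_{>0}\big\}.$$
*If $\mathcal K$ has rank one, then every pair $(\mathcal M,\Phi)$ with $\Phi:\mathcal M\boxtimes_{\mathcal C}\mathcal K\simeq\mathcal K$ is realized by a circuit on the tensor product chain $A'$ that preserves $A$.*

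*Proof.* Here $e_X=\rho_{\mathcal C}/D$ and $\lambda=De_X$. By (9), the space $e_XK_{\mathbb Q}(\mathcal M)e_X$ consists of the elements $p=\delta\rho_{\mathcal M}/D$ with $\delta\in\sqrt\nu\,\mathbb Q$, and $d(p)=\delta$. So $p$ is determined by its dimension, which proves injectivity.

For $\delta\ne0$, the inverse of $p$ is $q=\delta^{-1}\rho_{\overline{\mathcal M}}/D$. Also $\lambda p=p\lambda=Dp$.

If $p$ is admissible, then $D^t\delta$ and $D^t/\delta$ lie in $\sqrt\nu\,\mathbb Z_{>0}$ for some $t$. So $\delta/\sqrt\nu$ is a positive unit of $\mathbb Z[\frac1D]$. Conversely, for such a $\delta$, the elements $D^tp$ and $D^tq$ have positive integer coefficients for large $t$, because $\nu$ divides $D$. This set of values of $\delta$ is closed under inversion, so it is also the set of indices.

Finally, let $\mathcal K$ have rank one, and let $H$ be the lift given by $\Phi$. Each $H(M)$ is a Hilbert space, and
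$$(\dim H(M))^2=\dim F(M\bar M)=d(M)^2.$$
Hence $\nu=1$, and we may choose $\delta=1$. Then $H(p)=1$, so the extension is a circuit by Corollary 1. ∎

Circuits of the last kind were constructed for $\operatorname{Rep}(D_8)$ symmetry in [Y].

### 6.4 Continuous symmetry

Let $\Gamma$ be a compact connected Lie group, and let $V$ be a generator of $\operatorname{Rep}\Gamma$. Then $A=A(\operatorname{Rep}\Gamma,V)$ is the algebra of $\Gamma$-invariant operators in $A'=\bigotimes_{\mathbb Z}\operatorname{End}_{\mathbb C}(V)$. Write $\widehat Z$ for the character group of the centre of $\Gamma$.

We use a theorem of Neshveyev and Tuset [NT]: for a compact connected group $\Gamma$, the group of unitary tensor autoequivalences of $\operatorname{Rep}\Gamma$ is $H^2(\widehat Z;\mathbb T)\rtimes\operatorname{Out}(\Gamma)$.

**Corollary 4.** *Every duality of $A$ extends to a QCA of $A'$ if and only if $\widehat Z$ is cyclic. When a duality extends, its extensions form a $\Gamma$-torsor.*

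Thus all dualities extend for $U(N)$, $SU(N)$ and $SO(N)$. Non-extendable dualities exist for $U(1)\times U(1)$ and $SU(2)\times SU(2)$.

*Proof.* Let $\omega$ be the forgetful fibre functor. Given $\alpha$, choose a simple object $M\in\mathcal M_\alpha$. The Q-system $\Theta=\bar MM$ is a finite-dimensional C\*-algebra with a $\Gamma$-action whose fixed points are the scalars. Since $\Gamma$ is connected, it fixes each minimal central projection. So $\Theta$ is a matrix algebra $M_n(\mathbb C)$.

It follows that $U\mapsto U\otimes\Theta$ is a tensor equivalence from $\operatorname{Rep}\Gamma$ to the category of $\Theta$-bimodules in $\operatorname{Rep}\Gamma$. Its inverse takes $\Theta$-central vectors. The context identifies this bimodule category with its first corner, which is also $\operatorname{Rep}\Gamma$. The two identifications differ by a tensor autoequivalence $T$.

The category $\mathcal M_\alpha\boxtimes_{\operatorname{Rep}\Gamma}\mathrm{Hilb}$ of $\Theta$-modules has the single simple object $\mathbb C^n$. Since $(U\otimes\Theta)\otimes_\Theta\mathbb C^n=U\otimes\mathbb C^n$, it is the module category of the fibre functor $\omega\circ T$.

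By Theorem B, $\alpha$ extends if and only if $\omega\circ T\cong\omega$. In that case its extensions form a torsor over the unitary monoidal automorphisms of $\omega$. By Tannaka duality this group is $\Gamma$.

Suppose that $\widehat Z$ is cyclic. Then $H^2(\widehat Z;\mathbb T)=0$, so $T$ comes from an automorphism of $\Gamma$. Hence $\omega\circ T\cong\omega$, and every duality extends.

Suppose that $\widehat Z$ is not cyclic. It is finitely generated, so it has a quotient $(\mathbb Z/\ell)^2$ for some prime $\ell$. It therefore carries a non-symmetric bicharacter. Let $T$ be the identity functor of $\operatorname{Rep}\Gamma$, with tensorator given by this bicharacter evaluated on central characters.

Take the context $\mathrm{Mat}_2(\operatorname{Rep}\Gamma)$, with its first corner identified through $T$. In it, take the wall with $x_i=y_i=i$, $P_i=1$ and $Q_i=V$. By Theorem A(b), the fibre functor attached to its duality is $\omega\circ T$. This tensor functor is not symmetric, so it is not isomorphic to $\omega$. Hence this duality does not extend. ∎
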